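# A short proof of the risk bound for $\ell_1$-penalized Huber regression with adversarial labels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dalalyan and Thompson (2019) showed that, in $s$-sparse linear regression with Gaussian design and $o$ corrupted labels, the $\ell_1$-penalized Huber estimator has error $(s/n)^{1/2}+o/n$ up to logarithms. We give a short proof with the same tuning, the same assumption on the covariance and the same adversary. It consists of one consequence of the optimality conditions and one deviation bound for $\|Xv\|_1$. It needs no preliminary rate, no Gordon or Chevet inequality, and no peeling. The printed theorem omits a restriction, $o\log(p\wedge\delta^{-1})\lesssim n$, where $p$ is the dimension and $\delta$ the tolerance level. We show that the estimator breaks down without it. Up to constants, our proof therefore covers the whole range in which the theorem is true.

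## 1 Introduction

Must one estimate the outliers in order to prove that an estimator resists them? The analysis of Dalalyan and Thompson (2019), referred to below as DT, does so. It first bounds the joint error on the regression vector and the contamination, at a suboptimal rate. It then improves the bound on the regression vector by an incoherence inequality. We show that the first stage can be skipped, and that much less then needs to be known about the design.

The observations are
$$Y=X\beta^*+\sqrt n\,\theta^*+\xi ,$$
where $X\in\mathbb R^{n\times p}$, and $\xi\sim\mathcal N(0,\sigma^2I_n)$ is independent of $X$. The vectors $\beta^*$ and $\theta^*$ have at most $s\ge1$ and $o\ge1$ nonzero entries. Both the support and the values of $\theta^*$ may depend on $(X,\xi)$. The estimator is any solution of
$$(\hat\beta,\hat\theta)\in\arg\min_{\beta,\theta}\Big\{\frac1{2n}\|Y-X\beta-\sqrt n\,\theta\|_2^2+\lambda_s\|\beta\|_1+\lambda_o\|\theta\|_1\Big\}.\tag{1}$$
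Minimizing over $\theta$ turns the quadratic loss into Huber's loss with threshold $\lambda_o\sqrt n$. The error is measured by $\|v\|_\Sigma=\|\Sigma^{1/2}v\|_2$, where $\Sigma$ is the covariance of the rows of $X$. The benchmark is the minimax rate $\sigma(s\log(p/s)/n)^{1/2}+\sigma o/n$ (Chen et al., 2016; Gao, 2020).

DT have two main results: a bound for general designs (their Theorem 1) and the rate for Gaussian designs (their Theorem 3). We prove both. Each needs a correction, and in each case a counterexample shows that the printed form is false.

- In their Theorem 1, a factor $5/6$ should be $5/3$, as it is in their Proposition 2.
- Their Theorem 3 needs the condition $o\log(p\wedge\delta^{-1})\lesssim n$. This follows from their other hypotheses when $p$ or $1/\delta$ is polynomial in $n$.

Section 2 treats general designs and Section 3 Gaussian designs. Section 4 discusses earlier work. Section 5 removes the extra condition by changing the tuning. The remaining proofs are in the supplementary material. The Gaussian rate uses only the proof in Section 2 and Parts B and C of the supplement.

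## 2 Risk bound for a general design

Put $A=X/\sqrt n$ and $\eta=\xi/\sqrt n$. Two things are required of the design. The vector $Av$ must be large when $v$ is, and $o$ coordinates must not carry much of it.

**Definition 1.** Let $\Sigma$ be positive semidefinite.

(i) $X$ has the *lower bound property* $\mathrm{LB}(c_1,c_2,c_3)$ if, for all $v\in\mathbb R^p$ and $u\in\mathbb R^n$,
$$c_1\|v\|_\Sigma\le\|Av+u\|_2+c_2\|v\|_1+c_3\|u\|_1 .$$

(ii) $X$ has the *spread property* $\mathrm{SP}_o(h_1,h_2)$ if, for all $v\in\mathbb R^p$ and all sets $O$ of at most $o$ rows,
$$\|(Av)_O\|_1\le h_1\|v\|_\Sigma+h_2\|v\|_1 .$$

All the constants are positive. For comparison, DT assume an augmented transfer principle and an incoherence property: for all $u,v$,
$$c_1(\|v\|_\Sigma^2+\|u\|_2^2)^{1/2}\le\|Av+u\|_2+c_2\|v\|_1+c_3\|u\|_1,\tag{ATP}$$
$$|u^\top Av|\le b_2\|v\|_1\|u\|_2+b_3\|v\|_\Sigma\|u\|_1.\tag{IP}$$
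The following implications hold.

- **(P1)** (ATP) implies $\mathrm{LB}(c_1,c_2,c_3)$.
- **(P2)** (IP) implies $\mathrm{SP}_o(b_3o,\,b_2\sqrt o)$. Take $u=\operatorname{sign}(Av)$ on $O$ and $u=0$ elsewhere.
- **(P3)** If $\|Xv\|_1/n\ge c_1\|v\|_\Sigma-c_2\|v\|_1$ for all $v$, then $\mathrm{LB}(c_1,c_2,n^{-1/2})$ holds. Indeed, $\|Xv\|_1/n=\|Av\|_1/\sqrt n\le\|Av+u\|_2+\|u\|_1/\sqrt n$.

Throughout, $\Sigma$ satisfies the restricted eigenvalue condition $\mathrm{RE}(s,5)$ with constant $\varkappa>0$. That is, $\|v\|_\Sigma\ge\varkappa\|v_J\|_2$ whenever $|J|\le s$ and $\|v_{J^c}\|_1\le5\|v_J\|_1$.

**Theorem 1.** *Let $X$ satisfy $\mathrm{LB}(c_1,c_2,c_3)$ and $\mathrm{SP}_o(h_1,h_2)$, and suppose that*
$$\|\eta\|_\infty\le\lambda_o/2,\qquad\|A^\top\eta\|_\infty\le\lambda_s/2.\tag{2}$$
*Set $R=\frac53(\lambda_s\sqrt s/\varkappa+\lambda_oh_1)$. If*
$$12c_3R\le c_1\lambda_o,\qquad 12c_2R+10c_1h_2\lambda_o\le c_1\lambda_s,\tag{3}$$
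*then $\|\hat\beta-\beta^*\|_\Sigma\le R/c_1^2$.*

In the Gaussian case, $\lambda_s$ and $\lambda_o$ are of order $\sigma/\sqrt n$ and $h_1$ is of order $o/\sqrt n$, up to logarithms. So $R$ is the desired rate. Under exactly the hypotheses of DT's Theorem 1, we obtain its corrected conclusion.

**Corollary 1.** *Let $\sigma=1$ and let $X$ satisfy (ATP) and (IP). Let $\delta\in(0,1)$ and $\lambda_s=\lambda_o=\lambda$, where*
$$\lambda\sqrt n\ge\sqrt{8\log(n/\delta)}\ \vee\ \max_j\|A_{\bullet,j}\|_2\sqrt{8\log(p/\delta)},\qquad \frac s{\varkappa^2}+o\le\frac{c_1^2}{400(c_2\vee c_3\vee5b_2/c_1)^2}.$$
*Then, with probability at least $1-2\delta$,*
$$\|\hat\beta-\beta^*\|_\Sigma\le\frac{24\lambda}{c_1^2}\Big(\frac{2c_2}{c_1}\vee\frac{b_3}{c_1^2}\Big)\Big(\frac s{\varkappa^2}+7o\Big)+\frac{5\lambda\sqrt s}{3c_1^2\varkappa}.\tag{4}$$

We end the section with the complete proof of Theorem 1.

**Proof of Theorem 1.** Let $S$ and $O$ be the supports of $\beta^*$ and $\theta^*$. Put $v=\hat\beta-\beta^*$ and $z=Av$. The residual $\psi=Y/\sqrt n-A\hat\beta-\hat\theta$ satisfies the optimality conditions
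$$A^\top\psi\in\lambda_s\,\partial\|\hat\beta\|_1,\qquad\psi\in\lambda_o\,\partial\|\hat\theta\|_1.\tag{5}$$
We bound $z^\top w$ from both sides, where $w=\eta-\psi=z+\hat\theta-\theta^*$.

*From above.* By (5), $z^\top\psi\ge\lambda_s(\|\hat\beta\|_1-\|\beta^*\|_1)\ge\lambda_s(\|v_{S^c}\|_1-\|v_S\|_1)$. By (2), $z^\top\eta\le\lambda_s\|v\|_1/2$. Hence
$$z^\top w+\frac{\lambda_s}6\|v\|_1\le\frac{\lambda_s}3\big(5\|v_S\|_1-\|v_{S^c}\|_1\big)\le\frac{5\lambda_s\sqrt s}{3\varkappa}\|v\|_\Sigma .$$
The last step is trivial if the bracket is negative, and follows from $\mathrm{RE}(s,5)$ otherwise.

*From below.* Define $u_i=\hat\theta_i$ for $i\notin O$ and $u_i=-z_i$ for $i\in O$. If $i\notin O$, then $w_i=z_i+u_i$ and $u_i\psi_i=\lambda_o|u_i|$, so
$$z_iw_i=w_i^2+u_i\psi_i-u_i\eta_i\ge(z_i+u_i)^2+\tfrac12\lambda_o|u_i|.$$
If $i\in O$, then $z_i+u_i=0$ and $|w_i|\le\frac32\lambda_o$, so
$$z_iw_i\ge-\tfrac32\lambda_o|u_i|=(z_i+u_i)^2+\tfrac16\lambda_o|u_i|-\tfrac53\lambda_o|u_i|.$$
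Summing over $i$ and comparing with the upper bound gives
$$\|Av+u\|_2^2+\frac{\lambda_s}6\|v\|_1+\frac{\lambda_o}6\|u\|_1\le\frac53\Big(\frac{\lambda_s\sqrt s}{\varkappa}\|v\|_\Sigma+\lambda_o\|u_O\|_1\Big).\tag{6}$$

*Conclusion.* Since $u_O=-(Av)_O$, the spread property bounds the right side of (6) by $R\|v\|_\Sigma+\frac53\lambda_oh_2\|v\|_1$. Let $a=R/c_1$. Condition (3) says that $\lambda_o/6\ge2ac_3$ and $\lambda_s/6-\frac53\lambda_oh_2\ge2ac_2$. Using $x^2\ge2ax-a^2$ and then LB, we get
$$R\|v\|_\Sigma\ge2a\big(\|Av+u\|_2+c_2\|v\|_1+c_3\|u\|_1\big)-a^2\ge2R\|v\|_\Sigma-a^2 .$$
Thus $\|v\|_\Sigma\le a^2/R=R/c_1^2$. ∎

The choice of $u$ is what removes the first stage. On the corrupted rows, $u$ equals $-Av$ instead of the estimation error $\hat\theta-\theta^*$, so that error never has to be bounded.

## 3 The Gaussian design

From now on, the rows of $X$ are independent $\mathcal N(0,\Sigma)$ vectors, with $\Sigma_{jj}\le1$ and $p\ge2$. The matrix $\Sigma$ may be singular. Set
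$$m=\sqrt{2\log(2p)},\qquad t=\sqrt{2o\log(en/o)+2\log(1/\delta)}.$$

**Theorem 2.** *Let $\delta\in(0,1)$. With probability at least $1-\delta-e^{-n/128}$, the matrix $X$ satisfies*
$$\mathrm{LB}\Big(\frac12,\frac{4m}{\sqrt n},\frac1{\sqrt n}\Big)\qquad\text{and}\qquad\mathrm{SP}_o\Big(3t\sqrt{\frac on},\,4m\sqrt{\frac on}\Big).$$

By (P3), both properties reduce to bounds on $\sum_{i\in I}|X_i^\top v|$, where $X_i^\top$ is the $i$th row. The first is a lower bound for $|I|=n$ and the second an upper bound for $|I|=o$. One lemma gives both. Theorem 2 takes the place of DT's intermediate Theorem 2, which we neither use nor reprove.

**Theorem 3.** *Let $d_1=d_2=10^{-6}$ and $d_3=114$. Suppose that*
$$\frac{s\log p}{\varkappa^2}+o\log n\le d_1n,\qquad 2e^{-d_2n}\le\delta\le\frac17,\tag{7}$$
$$o\log(p\wedge\delta^{-1})\le d_1n.\tag{8}$$
*Take $n\lambda_s^2=9\sigma^2\log(p/\delta)$ and $n\lambda_o^2=8\sigma^2\log(n/\delta)$. Then, with probability at least $1-4\delta$,*
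$$\|\hat\beta-\beta^*\|_\Sigma\le d_3\,\sigma\Big\{\Big(\frac{s\log(p/\delta)}{n\varkappa^2}\Big)^{1/2}+\frac{o\log(n/\delta)}n\Big\}.\tag{9}$$

The constants have not been optimized. Apart from (8), this is the statement of DT's Theorem 3. Their proof also needs (8), with some constant, to meet the first hypothesis of their Proposition 2. The next result shows that no proof can avoid it.

**Proposition 1.** *Let $\Sigma=I_p$, $n\ge2$, $o\log n\le n$ and $o\log(p\wedge\delta^{-1})\ge25n$. Tune (1) as in Theorem 3, and replace the first $o$ labels by a number $M$. On an event that depends only on $X$ and has probability at least $1/2$, for every $M$, every solution satisfies*
$$\max_{i\le o}X_i^\top\hat\beta\ge M-\lambda_o\sqrt n .$$
*In particular, $\|\hat\beta-\beta^*\|_2\to\infty$ on this event as $M\to\infty$.*

For example, take $s=\varkappa=1$, $p=\lceil e^{\sqrt n}\rceil$, $\delta=e^{-\sqrt n}$ and $o=\lceil25\sqrt n\rceil$. Whatever the positive constants $d_1,d_2$, condition (7) holds for large $n$. Yet (9) fails with probability far above $4\delta$ once $M$ is large.

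## 4 Prior work

The loss is due to Huber (1964), and its connection with (1) is discussed by She and Owen (2011). Nguyen and Tran (2013) obtained an outlier term of order $(o/n)^{1/2}$, which DT improved to $o/n$, both up to logarithms. DT's proof takes seven lemmas and four propositions, including two Gaussian comparison arguments and two peeling lemmas. We retain their use of the optimality condition in $\beta$ alone, and LB is a weakening of their (ATP). The handling of the penalty is the usual one (Bickel et al., 2009).

The closest later proof is that of Sasai and Fujisawa (2020). They also bound the effect of the corrupted rows through the boundedness of Huber's score. They then need to count the clean residuals that exceed the threshold. They import DT's two propositions on Gaussian matrices, and their $\lambda_s$ depends on $s$ and $o$. Chinot (2019) treats general Lipschitz losses and heavy-tailed noise by localization under a Bernstein condition. There the uncorrupted observations are assumed i.i.d., which excludes an adversary who picks the corrupted rows after seeing the data, and the tuning uses $(s,o)$. Thompson (2020) and Minsker et al. (2022) obtain sharper logarithms and allow sub-Gaussian designs. They study different estimators, with sorted penalties, and still use incoherence inequalities.

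The ingredients of Theorem 2 are known. Comparing the $\ell_1$ mass of $Xv$ on clean and corrupted rows is the basis of the analyses of $\ell_1$ regression by Dwork et al. (2007) and Karmalkar and Price (2018). The proof of Lemma 1 below follows Plan and Vershynin (2014, Lemma 2.1). Normalizing by a combination of two norms is a device also found in Bellec et al. (2018). Our contribution is inequality (6) and its linearization, which let these $\ell_1$ estimates give the Huber rate directly, together with Proposition 1.

## 5 Extensions

**Tuning that does not depend on $\delta$.** The breakdown in Proposition 1 comes from the tuning. With a different choice, the same argument covers all of (7).

**Proposition 2.** *Take $\lambda_s=9\sigma m/\sqrt n$ and $\lambda_o=4\sigma\sqrt{(\log n)/n}$. There are universal constants $d_1,d_2,C>0$ such that, under (7) alone, with probability at least $1-4\delta$,*
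$$\|\hat\beta-\beta^*\|_\Sigma\le C\sigma\Big\{\Big(\frac{s\log p}{n\varkappa^2}\Big)^{1/2}+\Big(\frac{\log(1/\delta)}n\Big)^{1/2}+\frac{o\log n}n\Big\}.\tag{10}$$

Since $\varkappa\le1$, this implies (9) up to the constant. Bounds of this form, with tuning free of $\delta$, were obtained for other estimators by Bellec et al. (2018), Thompson (2020) and Minsker et al. (2022).

**Other noise distributions.** The proof of Theorem 3 uses only that $\xi$ is independent of $X$, that $\|\xi\|_\infty\le\sigma\sqrt{2\log(n/\delta)}$, and that $\|\xi\|_2^2\le9n\sigma^2/8$. It applies to any noise with these properties, even if the coordinates are dependent or not centered.

## 6 Conclusion

The near-optimal rate of the $\ell_1$-penalized Huber estimator follows from inequality (6) and from the concentration of $\|X_Iv\|_1$ over sets of rows $I$. With DT's tuning, the rate holds under (7) and (8), and (8) is necessary up to a constant. The argument does not address contamination of the design.

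## References

- Bellec, P. C., Lecué, G. and Tsybakov, A. B. (2018). Slope meets Lasso: improved oracle bounds and optimality. *Ann. Statist.* 46.
- Bickel, P. J., Ritov, Y. and Tsybakov, A. B. (2009). Simultaneous analysis of Lasso and Dantzig selector. *Ann. Statist.* 37.
- Boucheron, S., Lugosi, G. and Massart, P. (2013). *Concentration Inequalities.* Oxford University Press.
- Chen, M., Gao, C. and Ren, Z. (2016). A general decision theory for Huber's $\epsilon$-contamination model. *Electron. J. Statist.* 10.
- Chinot, G. (2019). ERM and RERM are optimal estimators for regression problems when malicious outliers corrupt the labels. arXiv:1910.10923.
- Dalalyan, A. S. and Thompson, P. (2019). Outlier-robust estimation of a sparse linear model using $\ell_1$-penalized Huber's $M$-estimator. *NeurIPS*; arXiv:1904.06288.
- Dwork, C., McSherry, F. and Talwar, K. (2007). The price of privacy and the limits of LP decoding. *STOC*.
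- Gao, C. (2020). Robust regression via multivariate regression depth. *Bernoulli* 26.
- Huber, P. J. (1964). Robust estimation of a location parameter. *Ann. Math. Statist.* 35.
- Karmalkar, S. and Price, E. (2018). Compressed sensing with adversarial sparse noise via L1 regression. arXiv:1809.08055.
- Minsker, S., Ndaoud, M. and Wang, L. (2022). Robust and tuning-free sparse linear regression via square-root Slope. arXiv:2210.16808.
- Nguyen, N. H. and Tran, T. D. (2013). Robust Lasso with missing and grossly corrupted observations. *IEEE Trans. Inform. Theory* 59.
- Plan, Y. and Vershynin, R. (2014). Dimension reduction by random hyperplane tessellations. *Discrete Comput. Geom.* 51.
- Sasai, T. and Fujisawa, H. (2020). Robust estimation with Lasso when outputs are adversarially contaminated. arXiv:2004.05990.
- Shalev-Shwartz, S. and Ben-David, S. (2014). *Understanding Machine Learning.* Cambridge University Press.
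- She, Y. and Owen, A. B. (2011). Outlier detection using nonconvex penalized regression. *J. Amer. Statist. Assoc.* 106.
- Thompson, P. (2020). Outlier-robust sparse/low-rank least-squares regression and robust matrix completion. arXiv:2012.06750.

# Supplementary material

Part A proves Corollary 1 and is not needed elsewhere. Part B proves Theorem 2, Part C proves Theorem 3, and Part D proves the two propositions. We use the following textbook facts. The $\zeta_i$ are independent uniform signs, independent of everything else.

- **(F1) Symmetrization.** For i.i.d. $G_i$, $\ \mathbb E\sup_f\sum_i\{f(G_i)-\mathbb Ef(G_i)\}\le2\,\mathbb E\sup_f\sum_i\zeta_if(G_i)$.
- **(F2) Contraction.** For bounded $T\subset\mathbb R^k$, $\ \mathbb E\sup_{x\in T}\sum_i\zeta_i|x_i|\le\mathbb E\sup_{x\in T}\sum_i\zeta_ix_i$.
- **(F3) Gaussian concentration.** If $F$ is $L$-Lipschitz and $W$ is standard Gaussian, then $\mathbb P\{F(W)>\mathbb EF(W)+Lr\}\le e^{-r^2/2}$ for $r>0$.
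- **(F4) Gaussian maxima.** If $g\in\mathbb R^d$ has centered Gaussian coordinates of variance at most 1, then $\mathbb E\|g\|_\infty\le\sqrt{2\log(2d)}$ and $\mathbb P(\|g\|_\infty>r)\le de^{-r^2/2}$.

For (F1) and (F2), see Shalev-Shwartz and Ben-David (2014, Chapter 26). For (F3) and (F4), see Boucheron et al. (2013, Theorem 5.6 and Chapter 2).

## A General design matrices

**Proof of Corollary 1.** By (F4), condition (2) holds with probability at least $1-2\delta$. Put $q=(s/\varkappa^2+o)^{1/2}\ge1$. The hypothesis gives
$$(c_2\vee c_3)q\le c_1/20,\qquad b_2q\le c_1^2/100.$$
Taking $v=0$ and a standard basis vector $u$ in (ATP) gives $c_1\le1+c_3\le1+c_1/20$, so $c_1^2\le2$. Let $B$ be the right side of (4), and let $R=\frac53\lambda(\sqrt s/\varkappa+b_3o)$. Then $B\ge R/c_1^2$ and $B\ge48\lambda c_2q^2/c_1^3$.

Suppose first that $R\le\frac53\lambda q$ and $c_2q\le c_1/25$. Then
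$$12c_3R\le c_1\lambda,\qquad 12c_2R+10c_1b_2\sqrt o\,\lambda\le(0.8+0.2)c_1\lambda.$$
By (P1) and (P2), Theorem 1 applies and bounds the error by $R/c_1^2\le B$.

Otherwise, one of the two lower bounds on $B$ gives $B\ge R'/c_1^2$, where $R'=\frac53\lambda q$. Let $N=(\|v\|_\Sigma^2+\|u\|_2^2)^{1/2}$ and $a=R'/c_1$. By Cauchy–Schwarz, the right side of (6) is at most $R'N$. Since $2a(c_2\vee c_3)\le\lambda/6$, (ATP) shows that the left side is at least $2R'N-a^2$. Hence $\|v\|_\Sigma\le N\le R'/c_1^2\le B$. ∎

**Remark.** The factor $5/3$ in (4) cannot be replaced by the printed $5/6$. Take $p=s=o=1$, $\Sigma=\varkappa=\beta^*=1$, $\theta^*=0$, $X=(1,\dots,1)^\top$, $\delta=1/7$ and $n\lambda^2=8\log(n/\delta)$. Then (IP) holds with $b_2=b_3=n^{-1/2}$. Moreover,
$$\|Av+u\|_2^2\ge0.99v^2+\|u\|_2^2-100\|u\|_1^2/n,$$
so (ATP) holds with $c_1=0.99$ and $c_2=c_3=10n^{-1/2}$. Let $\bar\xi$ be the mean of the $\xi_i$. With probability tending to one, $(\hat\beta,\hat\theta)=(1+\bar\xi-\lambda,0)$ satisfies (5). The error divided by $\lambda$ tends to 1 in probability, while the printed bound divided by $\lambda$ tends to $5/(6c_1^2)<0.86$.

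## B A deviation bound for Gaussian matrices

**Lemma 1.** *Let $G$ have $k$ independent $\mathcal N(0,\Sigma)$ rows. Fix $r>0$ and one of the two signs $\pm$. With probability at least $1-e^{-r^2/2}$, for all $v\in\mathbb R^p$,*
$$\pm\Big(\|Gv\|_1-k\sqrt{2/\pi}\,\|v\|_\Sigma\Big)\le\sqrt k\,\big(4m\|v\|_1+2r\|v\|_\Sigma\big).$$

**Proof.** Let $K=\{v:4m\|v\|_1+2r\|v\|_\Sigma\le1\}$ and $Z=\sup_{v\in K}\pm(\|Gv\|_1-\mathbb E\|Gv\|_1)$. Note that $\mathbb E\|Gv\|_1=k\sqrt{2/\pi}\,\|v\|_\Sigma$. By homogeneity, it suffices to show that $Z\le\sqrt k$.

The vector $\sum_i\zeta_iG_i$ has law $\mathcal N(0,k\Sigma)$. So (F1), (F2) and (F4) give
$$\mathbb EZ\le2\,\mathbb E\sup_{v\in K}\sum_i\zeta_iG_i^\top v\le\frac2{4m}\,\mathbb E\Big\|\sum_i\zeta_iG_i\Big\|_\infty\le\frac{\sqrt k}2 .$$
Write $G=W\Sigma^{1/2}$ with $W$ standard Gaussian. For $v\in K$ and any $k\times p$ matrix $D$, we have $\|D\Sigma^{1/2}v\|_1\le\sqrt k\,\|D\|_F/(2r)$. Hence $Z$ is a $\sqrt k/(2r)$-Lipschitz function of $W$. By (F3), $Z\le\mathbb EZ+\sqrt k/2\le\sqrt k$ with the stated probability. ∎

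**Proof of Theorem 2.** Apply the lemma to $X$ with the minus sign and $r=\sqrt n/8$. Since $\sqrt{2/\pi}-\frac14\ge\frac12$, with probability at least $1-e^{-n/128}$,
$$\frac{\|Xv\|_1}n\ge\frac12\|v\|_\Sigma-\frac{4m}{\sqrt n}\|v\|_1\quad\text{for all }v.$$
By (P3), this gives LB.

Next apply the lemma, with the plus sign and $r=t$, to each submatrix of $o$ rows. The total failure probability is at most $(en/o)^oe^{-t^2/2}=\delta$. Since $t\ge\sqrt o$, we obtain
$$\|(Xv)_O\|_1\le3t\sqrt o\,\|v\|_\Sigma+4m\sqrt o\,\|v\|_1$$
for all $v$ and all $|O|\le o$. Dividing by $\sqrt n$ gives SP. ∎

## C Proof of Theorem 3

We check the hypotheses of Theorem 1.

*The noise.* By (F4), $\|\eta\|_\infty\le\lambda_o/2$ except with probability $\delta$. By (F3), $\|\xi\|_2\le\sigma\sqrt{9n/8}$ except with probability $e^{-n/600}$. By (F4) conditionally on $\xi$, $\|X^\top\xi\|_\infty\le\|\xi\|_2\sqrt{2\log(p/\delta)}$ except with probability $\delta$. Together these give (2). Including the event of Theorem 2, the failure probability is at most $3\delta+e^{-n/600}+e^{-n/128}\le4\delta$.

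*Condition (3).* With the constants of Theorem 2, $R=\frac53\lambda_s\sqrt s/\varkappa+5\lambda_ot\sqrt{o/n}$, and (3) reads
$$\frac{24R}{\lambda_o\sqrt n}\le1,\qquad\frac{96mR}{\lambda_s\sqrt n}+\frac{40m\lambda_o}{\lambda_s}\sqrt{\frac on}\le1.\tag{11}$$
Define
$$\epsilon_1=\frac m\varkappa\sqrt{\frac sn},\qquad\epsilon_2=\frac t{\sqrt n},\qquad\epsilon_3=\frac{m\lambda_o}{\lambda_s}\sqrt{\frac on}.$$
We have $m^2\le4\log p$ and, as (7) forces $n\ge3$, also $t^2\le4o\log n+2\log(1/\delta)$. So (7) gives $\epsilon_1^2\le4d_1$ and $\epsilon_2^2\le4d_1+2d_2$. Conditions (7) and (8) give
$$\epsilon_3^2\le\frac{4o}n\cdot\frac{\log p\,\log(n/\delta)}{\log(p/\delta)}\le\frac{4o}n\big\{\log n+\log(p\wedge\delta^{-1})\big\}\le8d_1 .$$
Thus every $\epsilon_j$ is at most $1/250$. Also,
$$\frac{\lambda_s^2}{\lambda_o^2}\le\frac98\Big(1+\frac{\log p}{\log(1/\delta)}\Big),\tag{12}$$
which is at most $m^2$ because $\delta\le1/7$. The two left sides in (11) are therefore at most $40\epsilon_1+120\epsilon_2$ and $160\epsilon_1+480\epsilon_2\epsilon_3+40\epsilon_3$. Both are less than 1.

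*The bound.* Theorem 1 and $t^2\le4o\log(n/\delta)$ give
$$\|\hat\beta-\beta^*\|_\Sigma\le4R\le20\,\sigma\Big(\frac{s\log(p/\delta)}{n\varkappa^2}\Big)^{1/2}+40\sqrt8\,\sigma\,\frac{o\log(n/\delta)}n .$$
This proves (9). ∎

The case $p=1$ with $\Sigma=1$ is covered as well. Take $s=\varkappa=1$, and use $m^2<2$ and $n\ge1/d_2$ to bound $\epsilon_1$ and $\epsilon_3$.

## D The role of the tuning

**Proof of Proposition 1.** Let $O=\{1,\dots,o\}$ and $Q=(o/n)\log p$. The hypotheses give $Q\ge25$, $p\ge n^{25}$ and $\log p/\log(1/\delta)\le Q/25$. By (12), $\lambda_s/\lambda_o\le0.3\sqrt Q$.

The variables $g_j=o^{-1/2}\sum_{i\in O}X_{ij}$ are independent standard Gaussians. With $\rho=\sqrt{(\log p)/2}$,
$$\mathbb P(g_j\ge\rho)\ge(2\pi)^{-1/2}e^{-(\rho+1)^2/2}\ge e^{-2}p^{-1/2}.$$
The number of $j$ with $g_j\ge\rho$ is thus binomial with mean at least $e^{-2}n^{12.5}\ge100n$. By Chebyshev's inequality, it is at least $n$ with probability at least $0.98$.

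Let $v\in\{0,1\}^p$ mark the $n$ largest $g_j$. It is independent of the rows outside $O$, so $(Av)_i\sim\mathcal N(0,1)$ for $i\notin O$. By Markov's inequality, $\|(Av)_{O^c}\|_1\le2n$ with probability at least $0.6$. Hence, with probability at least $1/2$,
$$\sum_{i\in O}(Av)_i\ge n\sqrt{Q/2},\qquad\|(Av)_{O^c}\|_1\le2n\le0.4\,n\sqrt Q .$$

On this event, suppose that $\psi_i=\lambda_o$ for all $i\in O$. Then (5) gives
$$n\lambda_s=\lambda_s\|v\|_1\ge\psi^\top Av\ge n\lambda_o\big(2^{-1/2}-0.4\big)\sqrt Q>0.3\,n\lambda_o\sqrt Q,$$
a contradiction. So $\psi_i<\lambda_o$ for some $i\in O$, and (5) forces $\hat\theta_i\le0$. For this $i$, $\ M-X_i^\top\hat\beta=\sqrt n(\psi_i+\hat\theta_i)<\lambda_o\sqrt n$. ∎

**Proof of Proposition 2.** We treat large noise values as outliers, as suggested by DT and done by Minsker et al. (2022). Move into $\sqrt n\,\theta^*$ every $\xi_i$ with $|\xi_i|>2\sigma\sqrt{\log n}$. Call the remaining noise $\xi'$ and put $\eta'=\xi'/\sqrt n$, so that $\|\eta'\|_\infty\le\lambda_o/2$.

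Each coordinate is moved with probability at most $n^{-2}$, so $k$ or more are moved with probability at most $n^{-k}$. Take $k=\lceil\log(1/\delta)/\log n\rceil$. Except with probability $\delta$, there are then at most $o'=o+k$ outliers, and
$$\log(1/\delta)\le o'\log n\le2o\log n+\log(1/\delta).$$

Conditionally on $\xi$, the vector $X^\top\xi'$ has the law of $\|\xi'\|_2$ times a $\mathcal N(0,\Sigma)$ vector. Apply Lemma 1 with one row and $r=\sqrt{2\log(1/\delta)}\ge1$, and use $\|\xi'\|_2\le\|\xi\|_2\le\sigma\sqrt{9n/8}$. Except with probability $\delta+e^{-n/600}$, for all $v$,
$$v^\top A^\top\eta'\le\frac{\lambda_s}2\|v\|_1+\nu\|v\|_\Sigma,\qquad\nu=\frac{4\sigma r}{\sqrt n}.$$
Use this in place of the second part of (2). It adds $\nu\|v\|_\Sigma$ to the right side of (6), so Theorem 1 holds with $R+\nu$ in place of $R$.

Now apply Theorem 2 with $o'$ in place of $o$. The total failure probability is at most $4\delta$. Since $t^2\le6o'\log n$ and $\log(1/\delta)\le n$, the quantity $4(R+\nu)$ is at most the right side of (10) for a universal $C$. Finally, (11) becomes
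$$6(R+\nu)\le\sigma\sqrt{\log n},\qquad\frac{96(R+\nu)}\sigma+160\sqrt{\frac{o'\log n}n}\le9 .$$
Both inequalities follow from (7) when $d_1$ and $d_2$ are small enough. ∎
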